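\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An Unconditional Infinite Family of $q$-ary Near-MDS Codes Supporting 2-Designs with Lengths Beyond $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code is near-MDS (NMDS) if it and its dual each miss the Singleton bound by one. Liu, Tang, Zhou, Han and Chen used elliptic curves to construct $q$-ary NMDS codes of length greater than $q+1$ that support $2$-designs. Their codes require $q=p^2-p+1$ with $p$ prime, and it is not known whether infinitely many prime powers have this form. In this paper we obtain an infinite family with no number-theoretic hypothesis. For every $q=2^{2m+1}\ge 8$ we exhibit cyclic NMDS codes of length $n=q+\sqrt{2q}+1$ and dimensions $4$ and $n-4$ in which the codewords of every nonzero weight support a $2$-design, and we determine their weight distributions. We also find all parameters with $n>q+1$ for which an elliptic curve code evaluated at all rational points supports such designs. Finally, we show that elliptic curve codes cannot give an infinite family of this kind in bounded dimension, whatever the evaluation set.
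\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{W}{e} first fix the terminology of codes and designs. An $[n,k,d]$ code $\cC$ over $\F_q$ is a $k$-dimensional subspace of $\F_q^n$ whose smallest nonzero Hamming weight is $d$. Its dual is written $\cC^\perp$, and $A_w$ and $A_w^\perp$ count the codewords of weight $w$ in $\cC$ and $\cC^\perp$. The code is \emph{maximum distance separable} (MDS) if $d=n-k+1$. It is \emph{near-MDS} (NMDS) if $d=n-k$ and $\cC^\perp$ has minimum distance $k$ \cite{DL}.

A $t$-$(n,w,\lambda)$ \emph{design} is a nonempty family of $w$-subsets of an $n$-set, called blocks, that covers each $t$-subset exactly $\lambda$ times. It is \emph{simple} if no block is repeated. List the supports of the codewords of weight $w$ in $\cC$, once for each class of scalar multiples. If this list is a $t$-design, we say that these codewords \emph{support} a $t$-design.

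Ding and Tang \cite{DT} found the first infinite families of NMDS codes supporting $t$-designs with $t\ge2$. These codes, like the later ones in \cite{TD,XCQ,HW}, have length at most $q+1$. For recent work on NMDS codes and $4$-designs, see \cite{BK}.

Much of the interest of NMDS codes is that they can be longer than $q+1$. For a long time only sporadic codes of such length, the ternary Golay codes among them, were known to support $2$-designs. Liu, Tang, Zhou, Han and Chen \cite{LTZHC} gave the first general construction. Suppose that $q\ge7$, that $p$ is an odd prime dividing $q-1$, and that $\tau=p^2-q-1$ satisfies $\gcd(\tau,q)=1$ and $\tau^2\le4q$. From an elliptic curve with group $\Z_p\oplus\Z_p$ they obtained $[p^2,k,p^2-k]$ NMDS codes supporting $2$-designs for all $0<k<p^2$ with $2p\mid k$. They listed $38$ pairs $(q,p)$ with $p^2>q+1$ and conjectured that there are infinitely many.

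\subsection*{Motivation and objectives of this work}

When $p^2>q+1$, the hypotheses above force $q=p^2-p+1$ (see Section~\ref{sec:ell}). So the length exceeds $q+1$ by $p-2<\sqrt q$, and the infinitude of the family is an open problem about prime values of polynomials. Other groups of rational points do not help: Liu, Tang, Fan and Zhou \cite{LTFZ} have since proved that the subsets of given size and sum in a finite abelian group form a nontrivial $2$-design only if the group is elementary abelian. To our knowledge, the following question has therefore remained open.
\begin{quote}
Are there infinitely many $q$ for which some $q$-ary NMDS code of length greater than $q+1$ supports a nontrivial $2$-design?
\end{quote}
We prove that there are. Our results are as follows.
\begin{itemize}
\item For every $q=2^{2m+1}\ge8$ and $n=q+\sqrt{2q}+1$, there are cyclic NMDS codes with parameters $[n,4,n-4]$ and $[n,n-4,4]$ in which every nonzero weight supports a $2$-design (Theorem~\ref{thm:main}). This is the main result. The excess of the length over $q+1$ is $\sqrt{2q}$.
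\item We determine exactly which parameters with $n>q+1$ can be reached by evaluating at all rational points of an elliptic curve (Theorem~\ref{thm:ell}). This follows quickly from \cite{LTFZ,Pavone}. It adds to \cite{LTZHC} the odd multiples of $p$ as dimensions, and codes of length $q+2\sqrt q+1$ when $\sqrt q+1$ is a Fermat prime.
\item For an arbitrary evaluation set, an NMDS elliptic curve code with $n>q+1$ and $3\le k\le n-3$ whose minimum-weight codewords support a $2$-design has $\min\{k,n-k\}>(4q)^{1/10}$ (Theorem~\ref{thm:bound}).
\end{itemize}

NMDS codes with the parameters of Theorem~\ref{thm:main} are known. Bagchi and Sastry \cite{BS} showed that an elliptic quadric and a Suzuki--Tits ovoid of the symplectic space $W(3,q)$ meet in $q\pm\sqrt{2q}+1$ points. Ceria, Cossidente, Marino and Pavese \cite{CCMP} proved that the larger intersection defines an NMDS code of dimension $4$. Our code is a cyclic model of theirs, and we claim no novelty for the NMDS property. What is new is the description of the planes containing exactly three of the points, which yields the designs and the weight distribution. The proofs do not use the geometry of ovoids.

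\subsection*{Organization of the Paper}

Section~\ref{sec:pre} collects facts on NMDS codes and elliptic curve codes. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:wt} computes the weight distributions. Section~\ref{sec:ell} treats elliptic curve codes. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{NMDS codes and their support designs}

For an $[n,k]$ code $\cC$, let $\cB(\cC)$ be the family of $k$-sets of coordinates at which the columns of a generator matrix are linearly dependent.

\begin{theorem}[\cite{DL}]\label{thm:DL}
An $[n,k]$ code $\cC$ is NMDS if and only if $\cB(\cC)\neq\emptyset$, any $k-1$ columns of a generator matrix are independent, and any $k+1$ columns have rank $k$. In that case, for $1\le s\le n-k$,
\begin{equation}\label{eq:DL}
A^\perp_{k+s}=\binom{n}{k+s}\sum_{j=0}^{s-1}(-1)^j\binom{k+s}{j}(q^{s-j}-1)+(-1)^s\binom{n-k}{s}A_k^\perp .
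\end{equation}
\end{theorem}

Part (i) of the next lemma is in \cite{FW}. Part (ii) is deduced in \cite{LTZHC} from the generalized Assmus--Mattson theorem of \cite{TDX}. We include a direct proof.

\begin{lemma}\label{lem:all}
Let $\cC$ be an $[n,k]$ NMDS code with $3\le k\le n-3$.
\begin{enumerate}
\item[(i)] The minimum-weight supports of $\cC^\perp$ are the members of $\cB(\cC)$, and those of $\cC$ are their complements. Each is the support of exactly $q-1$ codewords.
\item[(ii)] If $\cB(\cC)$ is a $2$-design, then the codewords of each nonzero weight occurring in $\cC$ or in $\cC^\perp$ support a $2$-design.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The columns indexed by $B\in\cB(\cC)$ have rank $k-1$. So the relations among them form a one-dimensional space, and so do the codewords of $\cC$ vanishing on $B$. For any other $k$-set both spaces are zero. This gives (i).

By Theorem~\ref{thm:DL}, the number of codewords vanishing on a set $T$ is $q^{\max\{k-|T|,0\}}$, plus $q-1$ if $T\in\cB(\cC)$. By inclusion--exclusion, the number of codewords whose zero set is a given $j$-set $S$, where $j\le k$, is
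\[
c_j+(-1)^{k-j}(q-1)\,\#\{B\in\cB(\cC):S\subseteq B\},
\]
with $c_j$ independent of $S$. Summing over the $j$-sets disjoint from a pair $\{x,y\}$, we find that
\[
\binom{n-2}{j}c_j+(-1)^{k-j}(q-1)\sum_{B\in\cB(\cC)}\binom{k-|B\cap\{x,y\}|}{j}
\]
codewords of weight $n-j$ are nonzero at both $x$ and $y$. In a $2$-design, the numbers of blocks meeting a pair in $0$, $1$ and $2$ points do not depend on the pair. This proves (ii) for $\cC$. By (i), $\cB(\cC^\perp)$ is the complementary design of $\cB(\cC)$, so the same argument applies to $\cC^\perp$.
\end{IEEEproof}

\subsection{Elliptic curve codes and subset sums}

The facts in this subsection are not used in the proof of the main theorem. Let $E$ be an elliptic curve over $\F_q$ with zero element $\infty$, and let $\cP\subseteq E(\F_q)$ have $n$ elements. Let $D$ be an $\F_q$-rational divisor of degree $k$, where $0<k<n$, whose support avoids $\cP$. Evaluating the Riemann--Roch space $\mathscr L(D)$ on $\cP$ gives the $[n,k]$ \emph{elliptic curve code} $\cC(E,\cP,D)$. Let $Q_D\in E(\F_q)$ be the sum of the points of $D$, with multiplicities, under the group law.

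\begin{proposition}[see {\cite[Section III]{LTZHC}}]\label{prop:sum}
The code $\cC=\cC(E,\cP,D)$ is NMDS if and only if some $k$-subset of $\cP$ has sum $Q_D$. In that case $\cB(\cC)$ consists of all such subsets.
\end{proposition}

\begin{theorem}[see \cite{Wat,Ruck}]\label{thm:groups}
The group $E(\F_q)$ is generated by two elements and has order at most $(\sqrt q+1)^2$. If it is isomorphic to $\Z_p\oplus\Z_p$ for a prime $p$, then $p\mid q-1$. Conversely, a curve over $\F_q$ with this group exists in each of the following cases:
\begin{enumerate}
\item[(a)] $p\mid q-1$, and $\tau=p^2-q-1$ satisfies $\gcd(\tau,q)=1$ and $\tau^2\le4q$;
\item[(b)] $q=(p-1)^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LTFZ,Pavone}]\label{thm:LTFZ}
Let $G$ be a finite abelian group, $x\in G$ and $2\le k\le|G|-1$. If the $k$-subsets of $G$ with sum $x$ form a $2$-design, then $G$ is an elementary abelian $p$-group and $p\mid k$.
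\end{theorem}

\section{NMDS cyclic codes supporting $2$-designs}\label{sec:main}

In this section and the next, $m\ge1$ and
\[
q=2^{2m+1},\qquad \theta=2^{m+1}=\sqrt{2q},\qquad n=q+\theta+1 .
\]
Then $n(q-\theta+1)=q^2+1$. The integer $q^2+1$, and hence $n$, is coprime to $6$ and to $q\pm1$. Let $U$ be the subgroup of order $n$ in $\F_{q^4}^*$. Every $x\in U$ satisfies
\begin{equation}\label{eq:U}
x^{q^2}=x^{-1},\qquad x^{\theta}=x^{-1-q}.
\end{equation}

\begin{definition}
Let $\Tr$ be the trace from $\F_{q^4}$ to $\F_q$. Define
\[
\cC_q=\bigl\{(\Tr(ax))_{x\in U}:a\in\F_{q^4}\bigr\},\qquad Z(a)=\{x\in U:\Tr(ax)=0\}.
\]
A \emph{progression} is a $3$-subset $\{xz^{-1},x,xz\}$ of $U$, where $x,z\in U$ and $z\ne1$.
\end{definition}

The code $\cC_q$ is cyclic when $U$ is ordered by the powers of a generator. Since the trace form is nondegenerate, $\cC_q$ is the row space of the matrix whose columns are the elements of $U$, viewed as vectors over $\F_q$.

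We shall show that the sets $Z(a)$ of size three are exactly the progressions. We begin with the independence of the columns.

\begin{lemma}\label{lem:cap}
Any three distinct elements of $U$ are linearly independent over $\F_q$.
\end{lemma}

\begin{IEEEproof}
Otherwise we may write $x_3=\alpha x_1+\beta x_2$ with $\alpha,\beta\in\F_q$ and distinct $x_1,x_2,x_3\in U$. Multiplying this equation by its $q^2$-th power gives
\[
1=\alpha^2+\beta^2+\alpha\beta(z+z^{-1}),\qquad z=x_1/x_2 .
\]
If $\alpha\beta=0$, then $\{\alpha,\beta\}=\{0,1\}$ and $x_3\in\{x_1,x_2\}$. If $\alpha\beta\ne0$, then $z+z^{-1}\in\F_q$, so $z\in\F_{q^2}$. Hence $z=z^{q^2}=z^{-1}$ and $z=1$. Both cases contradict distinctness.
\end{IEEEproof}

Next we realize $Z(a)$ as the set of fixed points of a permutation. Let $\mathbb T=(\overline{\F}_q^{\,*})^2$. Roots of $2$-power order are unique in $\overline{\F}_q$, so we can define
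\[
\phi:\mathbb T\to\mathbb T,\qquad \phi(x,y)=\bigl((xy)^{-1/\theta},\,(x/y)^{1/\theta}\bigr).
\]
This map is modelled on the endomorphism that defines the Suzuki groups, restricted to a maximal torus. For $a\in\F_{q^4}^*$ put $a_i=a^{q^i}$ and
\[
L_a(x,y)=a_0x+a_1y+a_2x^{-1}+a_3y^{-1},\qquad
V_a=\{P\in\mathbb T:L_a(P)=L_a(\phi(P))=0\}.
\]

\begin{lemma}\label{lem:phi}
The map $\phi$ permutes $V_a$. Its fixed points in $V_a$ are the pairs $(x,x^q)$ with $x\in Z(a)$.
\end{lemma}

\begin{IEEEproof}
Since $\theta^2=2q$,
\begin{equation}\label{eq:phi2}
\phi^2(x,y)=\bigl(y^{2/\theta^2},x^{-2/\theta^2}\bigr)=\bigl(y^{1/q},x^{-1/q}\bigr).
\end{equation}
Thus $\phi$ is a bijection of $\mathbb T$, and
\[
L_a(\phi^2(x,y))^q=a_1y+a_2x^{-1}+a_3y^{-1}+a_0x=L_a(x,y).
\]
It follows that $P\in V_a$ if and only if $\phi(P)\in V_a$.

If $\phi$ fixes $(x,y)$, then $y=x^q$ by \eqref{eq:phi2}, and $x^\theta=(xy)^{-1}$ becomes $x^n=1$. Conversely, let $x\in U$ and $y=x^q$. By \eqref{eq:U} we have $x^\theta=(xy)^{-1}$, and the $q$-th power of this equation is $y^\theta=x/y$. So the fixed points of $\phi$ on $\mathbb T$ are the pairs $(x,x^q)$ with $x\in U$. For these, $L_a(x,x^q)=\Tr(ax)$ by \eqref{eq:U}.
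\end{IEEEproof}

The first assertion of the following proposition corresponds to \cite[Lemma 2.1]{CCMP}. The second is the key to the designs.

\begin{proposition}\label{prop:four}
Let $a\in\F_{q^4}^*$. Then $|Z(a)|\le4$. If $|Z(a)|=3$, then $ax\in\F_{q^2}$ for some $x\in Z(a)$.
\end{proposition}

\begin{IEEEproof}
Put $u=xy$ and $v=y/x$. Since $uv=y^2$ and $u/v=x^2$, the map $(x,y)\mapsto(u,v)$ is a bijection of $\mathbb T$. Write
\[
b_i=a_i^\theta,\qquad g(u)=a_0u+a_3,\qquad h(u)=a_1u+a_2,\qquad \delta=a_0a_2+a_1a_3 .
\]
Multiply $L_a(x,y)$ by $y$, and raise $L_a(\phi(x,y))$ to the power $\theta$. The equations of $V_a$ become
\begin{align}
h(u)\,v&=g(u),\label{eq:V1}\\
b_0u^{-1}+b_1v^{-1}+b_2u+b_3v&=0.\label{eq:V2}
\end{align}

\emph{Case 1: $\delta=0$.} Then $a_1g=a_0h$, so \eqref{eq:V1} forces $u=a_2/a_1$ or $v=a_0/a_1$. At a point $(x,x^q)$ we have $u=x^{q+1}$ and $v=x^{q-1}$, and each of these determines $x\in U$. Hence $|Z(a)|\le2$.

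\emph{Case 2: $\delta\neq0$.} Now $g$ and $h$ have no common root. On $V_a$ we have $v\neq0$, so \eqref{eq:V1} shows that $g(u)h(u)\neq0$ and $v=g(u)/h(u)$. Substituting in \eqref{eq:V2} and clearing denominators gives $f(u)=0$, where
\[
f(u)=(b_2u^2+b_0)\,g(u)h(u)+u\bigl(b_3\,g(u)^2+b_1\,h(u)^2\bigr).
\]
This polynomial has degree $4$, with leading coefficient $b_2a_0a_1$, and $f(0)=b_0a_2a_3\neq0$. It takes the nonzero value $ub_1h(u)^2$ at the root of $g$, and the nonzero value $ub_3g(u)^2$ at the root of $h$. So every root of $f$ gives a point of $V_a$, and $V_a$ is in bijection with the set of distinct roots of $f$. By Lemma~\ref{lem:phi}, $|Z(a)|\le|V_a|\le4$.

Suppose that $|Z(a)|=3$. A permutation of four points cannot fix exactly three of them, so $|V_a|=3$ by Lemma~\ref{lem:phi}. Therefore $f$ has a repeated root, and this root is $u_0=x^{q+1}=x^{-\theta}$ for some $x\in Z(a)$.

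In characteristic $2$, the polynomial $f+uf'$ is the sum of the terms of even degree in $f$. Thus
\[
f(u)+uf'(u)=(b_2u^2+b_0)(a_0a_1u^2+a_2a_3),
\]
and one of the two factors vanishes at $u_0$. Put $w=(ax)^{1-q^2}=a_0x^2/a_2$. Then
\[
w^\theta=\frac{b_0}{b_2u_0^2},\qquad w^{q+1}=\frac{a_0a_1u_0^2}{a_2a_3},
\]
so $w^\theta=1$ or $w^{q+1}=1$. But $w^{q^2+1}=1$, and $q^2+1$ is coprime to both $\theta$ and $q+1$. Hence $w=1$, which means that $ax\in\F_{q^2}$.
\end{IEEEproof}

\begin{proposition}\label{prop:prog}
A $3$-subset of $U$ equals $Z(a)$ for some $a\neq0$ if and only if it is a progression.
\end{proposition}

\begin{IEEEproof}
Suppose first that $x\in U$ and $c=ax\in\F_{q^2}^*$. Then $\Tr(c)=2(c+c^q)=0$, and for $z\in U$,
\[
\Tr(cz)=\Tr\bigl((cz)^{q^2}\bigr)=\Tr(cz^{-1}).
\]
So $Z(a)$ consists of $x$ and of disjoint pairs $\{xz,xz^{-1}\}$. As $|Z(a)|\le4$, the set $Z(a)$ is either $\{x\}$ or a progression with middle term $x$. By Proposition~\ref{prop:four}, every $Z(a)$ of size three is therefore a progression.

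Conversely, let $x,z\in U$ with $z\neq1$. Put $c=(z+z^{-1})^{-1}\in\F_{q^2}^*$ and $a=c/x$. Then $cz+(cz)^{q^2}=1$, so $\Tr(cz)=1+1=0$ and $xz\in Z(a)$. By the first paragraph, $Z(a)=\{xz^{-1},x,xz\}$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q=2^{2m+1}$ with $m\ge1$, and let $n=q+\sqrt{2q}+1$. Then $\cC_q$ and $\cC_q^\perp$ are cyclic NMDS codes with parameters $[n,4,n-4]$ and $[n,n-4,4]$. Their minimum-weight codewords support simple designs with parameters
\[
2\text{-}\Bigl(n,\;n-4,\;\frac{(n-4)(n-5)^2}{24}\Bigr)\qquad\text{and}\qquad 2\text{-}\Bigl(n,\;4,\;\frac{n-5}{2}\Bigr),
\]
respectively. Neither is a $3$-design, so neither is complete. Moreover, the codewords of each nonzero weight occurring in either code support a $2$-design.
\end{theorem}

\begin{IEEEproof}
Any three elements of $U$ are independent by Lemma~\ref{lem:cap}, and any five span $\F_{q^4}$ by Proposition~\ref{prop:four}. So $\cC_q$ has dimension $4$, and $\cB=\cB(\cC_q)$ consists of the sets $Z(a)$ of size four.

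Each $3$-subset $T$ of $U$ lies in $Z(a)$ for a nonzero $a$ that is unique up to a factor in $\F_q^*$. By Proposition~\ref{prop:prog}, $T$ lies in no member of $\cB$ if it is a progression, and in exactly one member otherwise.

Fix a pair in $U$. Since $n$ is odd, we can write it as $\{x,xz^2\}$ with $z\in U\setminus\{1\}$. The middle term of a progression containing this pair is $x$, or $xz^2$, or the third point. Accordingly the third point is $xz^{-2}$, $xz^4$ or $xz$. The five elements
\[
xz^{-2},\quad x,\quad xz,\quad xz^2,\quad xz^4
\]
are distinct, because the differences of the exponents lie in $\{1,2,3,4,6\}$ and $\gcd(n,6)=1$. So the pair lies in exactly three progressions.

Each of the other $n-5$ points of $U$ lies, together with the pair, in exactly one member of $\cB$. Each member of $\cB$ through the pair contains two of these points. Hence $\cB$ is a simple $2$-$(n,4,(n-5)/2)$ design, and
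\[
|\cB|=\frac{n(n-1)(n-5)}{24}>0 .
\]
By Theorem~\ref{thm:DL}, $\cC_q$ is NMDS. The complementary design has index $|\cB|\binom{n-4}{2}/\binom n2=(n-4)(n-5)^2/24$. Some triples lie in a block of $\cB$ and others do not, so $\cB$ is not a $3$-design, and hence neither is its complementary design. Lemma~\ref{lem:all} completes the proof.
\end{IEEEproof}

\begin{corollary}
For infinitely many $q$ there is a $q$-ary NMDS code of length greater than $q+1$ whose minimum-weight codewords support a simple $2$-design that is not complete.
\end{corollary}

\begin{example}
Let $q=8$ and identify $U$ with $\Z_{13}$. The code $\cC_8$ has parameters $[13,4,9]$, and $\cB(\cC_8)$ is a $2$-$(13,4,4)$ design with $52$ blocks. Squaring preserves linear dependence over $\F_8$, and $2$ is a primitive root modulo $13$. So the design is invariant under $\mathrm{AGL}(1,13)$. The orbits of this group on $4$-sets have size $39$, $52$, $78$ or $156$, so the blocks form one orbit, with stabilizers of order $3$. They are the translates of
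\[
\{0,1,3,9\},\quad\{0,2,5,6\},\quad\{0,4,10,12\},\quad\{0,7,8,11\}.
\]
Table~\ref{tab} lists the first members of the family.
\end{example}

\begin{table}[ht]
\centering
\caption{NMDS codes and designs from Theorem~\ref{thm:main}}\label{tab}
\begin{tabular}{rllll}
\toprule
$q$ & $\cC_q$ & Minimum-weight design & $\cC_q^\perp$ & Minimum-weight design\\
\midrule
$8$ & $[13,4,9]$ & $2$-$(13,9,24)$ & $[13,9,4]$ & $2$-$(13,4,4)$\\
$32$ & $[41,4,37]$ & $2$-$(41,37,1998)$ & $[41,37,4]$ & $2$-$(41,4,18)$\\
$128$ & $[145,4,141]$ & $2$-$(145,141,115150)$ & $[145,141,4]$ & $2$-$(145,4,70)$\\
$512$ & $[545,4,541]$ & $2$-$(545,541,6573150)$ & $[545,541,4]$ & $2$-$(545,4,270)$\\
\bottomrule
\end{tabular}
\end{table}

\section{The weight distribution of the code}\label{sec:wt}

The counts in the proof of Theorem~\ref{thm:main} determine all the weights.

\begin{theorem}\label{thm:wt}
The code $\cC_q$ has $A_{n-i}=(q-1)M_i$ for $0\le i\le4$, where
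\begin{gather*}
M_4=\frac{n(n-1)(n-5)}{24},\qquad M_3=\frac{n(n-1)}2,\qquad M_2=\frac{nq(q-2)}4,\\
M_1=n+\frac{n(q-\theta)(2q+5)}6,\qquad M_0=\frac{n(3q^2+10q-6q\theta-4\theta)}8 .
\end{gather*}
The weight distribution of $\cC_q^\perp$ is given by \eqref{eq:DL} with $k=4$ and $A_4^\perp=(q-1)M_4$.
\end{theorem}

\begin{IEEEproof}
Let $M_i$ count the classes $a\F_q^*$, $a\neq0$, with $|Z(a)|=i$. Exactly $q+1$ classes vanish on a given pair. By the proof of Theorem~\ref{thm:main}, $(n-5)/2$ of them have four zeros and three of them have three zeros. The remaining $(q-\theta)/2$ have two zeros. Hence
\[
6M_4=\binom n2\frac{n-5}2,\qquad 3M_3=3\binom n2,\qquad M_2=\binom n2\frac{q-\theta}{2}.
\]
Counting the classes that vanish at a given point, and then all classes, gives
\[
\sum_i iM_i=n(q^2+q+1),\qquad \sum_iM_i=\frac{q^4-1}{q-1}=n(q+1)(q-\theta+1).
\]
Solving these equations with $n=q+\theta+1$ and $\theta^2=2q$ yields the stated values. The assertion about $\cC_q^\perp$ follows from Lemma~\ref{lem:all}(i) and Theorem~\ref{thm:DL}.
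\end{IEEEproof}

For instance, $\cC_8$ has weight enumerator
\[
1+364z^9+546z^{10}+1092z^{11}+1365z^{12}+728z^{13}.
\]
For every $q$, the code $\cC_q$ has three nonzero weights not exceeding $n-2$. The Assmus--Mattson condition for $t=2$ allows only two when the dual distance is $4$, so $\cC_q$ does not satisfy it.

\section{NMDS elliptic curve codes with lengths beyond $q+1$}\label{sec:ell}

We return to arbitrary prime powers $q$ and ask how far elliptic curves can go. We first treat the evaluation set used in \cite{LTZHC}.

\begin{theorem}\label{thm:ell}
Let $q$ be a prime power, $n>q+1$ and $3\le k\le n-3$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an $[n,k]$ NMDS code $\cC(E,E(\F_q),D)$ whose minimum-weight codewords support a $2$-design.
\item[(ii)] There is an odd prime $p$ with $n=p^2$, $p\mid k$ and $q\in\{p^2-p+1,\ (p-1)^2\}$.
\end{enumerate}
\end{theorem}

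\begin{IEEEproof}
Assume (i). By Lemma~\ref{lem:all}(i) and Proposition~\ref{prop:sum}, the $k$-subsets of $E(\F_q)$ with sum $Q_D$ form a $2$-design. By Theorems~\ref{thm:groups} and~\ref{thm:LTFZ}, the group is $\Z_p$ or $\Z_p\oplus\Z_p$ for a prime $p\mid k$. Since $k<n$ and $n\ge6$, we have $n=p^2$ with $p$ odd. Theorem~\ref{thm:groups} gives $q\equiv1\pmod p$ and $(p-1)^2\le q$. Together with $q<p^2-1$, this leaves the two values in (ii).

Assume (ii). If $q=(p-1)^2$, case (b) of Theorem~\ref{thm:groups} applies. If $q=p^2-p+1$, then $\tau=p-2$ and $q=(p-2)(p+1)+3$, so $\gcd(\tau,q)$ divides $3$. If $3\mid p-2$, then $q\equiv3\pmod9$, which is impossible for a prime power $q\ge7$. So case (a) applies. Either way there is a curve with $E(\F_q)\cong\Z_p\oplus\Z_p$.

By weak approximation, some $f\in\F_q(E)$ has a pole of order $k$ at $\infty$ and neither a zero nor a pole at any other rational point. The divisor $D=k\infty+\operatorname{div}(f)$ has degree $k$, avoids $E(\F_q)$, and has $Q_D=\infty$. Zero-sum $k$-subsets exist: take a union of $k/p$ cosets of a subgroup of order $p$. As $p\mid k$, the zero-sum $k$-subsets are permuted by the $2$-transitive group $\mathrm{AGL}(2,p)$, so they form a $2$-design, as observed in \cite{Pavone}. Proposition~\ref{prop:sum} and Lemma~\ref{lem:all} now give (i).
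\end{IEEEproof}

The value $q=(p-1)^2$ is a prime power exactly when $p$ is a Fermat prime. It is excluded in \cite{LTZHC} by the condition $\gcd(\tau,q)=1$. It gives codes of length $q+2\sqrt q+1$ for $q=4,16,2^8,2^{16},2^{32}$, for example $[289,17j,289-17j]$ codes over $\F_{256}$ for $1\le j\le16$.

When $\cP$ is a proper subset of $E(\F_q)$, Theorem~\ref{thm:LTFZ} no longer applies. The next theorem covers all evaluation sets. Its proof uses the classical device of isolating one term in a sum of functions of linear forms by finite differences.

\begin{theorem}\label{thm:bound}
Let $\cC(E,\cP,D)$ be an $[n,k]$ NMDS code over $\F_q$ with $n>q+1$ and $3\le k\le n-3$. If its minimum-weight codewords support a $2$-design, then $\min\{k,n-k\}>(4q)^{1/10}$.
\end{theorem}

\begin{IEEEproof}
Write $G=E(\F_q)$ additively. For some $x\in G$, the $k$-subsets of $\cP$ with sum $x$ form a $2$-design, say of index $\lambda$. The complementary design has the same form, so we may replace $k$ by $\min\{k,n-k\}$. Suppose that $k^5\le2\sqrt q$.

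Let $N_r(y)$ be the number of $r$-subsets of $\cP$ with sum $y$. Let $I=\{(i,j):i,j\ge1,\ i+j\le k\}$, and define on $G\times G$
\[
F(a,b)=\sum_{(i,j)\in I}(-1)^{i+j}N_{k-i-j}(x-ia-jb).
\]
For distinct $a,b\in\cP$, the subsets of $\cP$ containing $a$ and $b$ are enumerated by size and sum by the series
\[
\frac{zX^a}{1+zX^a}\cdot\frac{zX^b}{1+zX^b}\prod_{c\in\cP}(1+zX^c)\in\Z[G][[z]].
\]
The coefficient of $z^kX^x$ is $F(a,b)$. Hence $F(a,b)=\lambda$ for all such $a,b$.

Put $L=\sum_{(i,j)\in I}i=\sum_{(i,j)\in I}j=(k^3-k)/6$. Since $G$ has two generators, it contains an element $h$ of order at least $\sqrt{|G|}>\sqrt q>kL$. Define commuting operators on functions $H:G\times G\to\Z$ by
\[
(\Delta_{ij}H)(a,b)=H(a,b)-H(a+jh,\,b-ih).
\]
Let $\Delta$ be their product over the nonempty set $I'=I\setminus\{(k-1,1)\}$. The operator $\Delta_{ij}$ annihilates every function of $ia+jb$. So $\Delta$ annihilates all terms of $F$ except $(-1)^kN_0(x-(k-1)a-b)$, where $N_0$ is the indicator function of $0$. For $b=x-(k-1)a$ we obtain
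\[
(\Delta F)(a,b)=(-1)^k\sum_{J\subseteq I'}(-1)^{|J|}N_0(-c_Jh),\qquad c_J=\sum_{(i,j)\in J}\bigl((k-1)j-i\bigr).
\]
Since $i\le k-2$ on $I'$, we have $0<c_J<kL$ for $J\neq\emptyset$. Only $J=\emptyset$ contributes, and so
\begin{equation}\label{eq:delta}
(\Delta F)(a,\,x-(k-1)a)=(-1)^k\qquad\text{for every }a\in G .
\end{equation}

On the other hand, the left side of \eqref{eq:delta} is a linear combination, with coefficient sum zero, of the values of $F$ at the pairs
\begin{equation}\label{eq:pairs}
\bigl(a+uh,\ x-(k-1)a-vh\bigr),\qquad 0\le u,v<L .
\end{equation}
It therefore vanishes if each of these pairs consists of two distinct elements of $\cP$. We count the $a\in G$ for which this fails.

Let $s=|G|-n$, so that $s\le2\sqrt q-1$. Multiplication by a positive integer $r$ has kernel of size at most $r^2$ on $G$. Thus some first entry in \eqref{eq:pairs} lies outside $\cP$ for at most $Ls$ values of $a$, and some second entry does so for at most $Ls(k-1)^2$ values. Two entries of a pair coincide only if $ka=x-(u+v)h$, which happens for at most $2Lk^2$ values. The total is at most
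\[
Lk^2(s+2)<\frac{k^5}{6}\cdot3\sqrt q\le q<|G| .
\]
So the left side of \eqref{eq:delta} vanishes for some $a$, a contradiction.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:bound} shows that $\cC_q$ is not monomially equivalent to an elliptic curve code when $q$ is large. In fact this holds for every $q=2^{2m+1}\ge8$. The coordinatewise products of two codewords of a $4$-dimensional elliptic curve code span a space of dimension at most $\dim\mathscr L(2D)=8$. For $\cC_q$, after extension of scalars, this space is spanned by the characters $x\mapsto x^e$ of $U$ with $e\in\{0,\pm2,\pm2q,\pm(q+1),\pm(q-1)\}$. Modulo $n$, the nonzero exponents form the orbits of $2$ and of $q+1$ under multiplication by $q$, each of size four. If these orbits coincided, squaring would give $2q\equiv\pm4\pmod n$, and then $q^2\equiv-1$ would give $n\mid5$. So the dimension is $9$.
\end{remark}

\section{Summary and Concluding Remarks}\label{sec:end}

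We have shown unconditionally that NMDS codes of length greater than $q+1$ support nontrivial $2$-designs for infinitely many $q$. The codes have length $q+\sqrt{2q}+1$. The designs arise because the triples lying in no block are exactly the three-term progressions of a cyclic group of order coprime to $6$. We have also found the exact range of the elliptic curve construction on all rational points, and shown that no choice of evaluation set gives an infinite family of bounded dimension.

Our family has characteristic $2$, dimensions $4$ and $n-4$, and strength exactly $2$. We do not know an unconditional infinite family with $n>q+1$ in odd characteristic, or with $\min\{k,n-k\}$ unbounded, or supporting $3$-designs. We have not proved the arithmetic conjecture of \cite{LTZHC}, which amounts to $p^2-p+1$ being a prime power for infinitely many primes $p$. That conjecture would settle the first two of these problems.

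\end{document}
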